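\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\Fib}{Fib}
\newcommand{\hd}[1]{\textup{(h#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Complete Classification of Long-Refinement Graphs\\ for Colour Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Colour Refinement algorithm needs at most $n-1$ iterations on a graph with $n$ vertices. The graphs that attain this bound are called long-refinement graphs. Kiefer and McKay found infinitely many of them, and Kiefer and de Mel gave a classification for maximum degree at most $4$.

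We classify all long-refinement graphs, with no restriction on the degrees, and determine their exact number for every order $n$. This number grows exponentially on some residue classes modulo $18$ and is bounded on the others. It is positive for every $n\ge10$. Hence the maximum iteration number is exactly $n-1$ for all these orders, infinitely many of which were open. The classification also contains graphs of maximum degree $4$ that are missing from the earlier lists.
\end{abstract}

\section{Introduction}

Colour Refinement, the $1$-dimensional Weisfeiler--Leman algorithm, repeatedly separates vertices that have different numbers of neighbours in some current colour class. It is a basic subroutine of practical isomorphism solvers \cite{MP}, and its number of iterations corresponds to quantifier depth in two-variable counting logic \cite{CFI}.

Let $\WL_1(n)$ be the largest number of iterations on an $n$-vertex graph. Every iteration creates a new class, so $\WL_1(n)\le n-1$. A graph that needs $n-1$ iterations is a \emph{long-refinement graph}. G\"odicke \cite{God} found such graphs for $n\in\{10,11,12\}$ and showed that there are none for $2\le n\le9$. Kiefer and McKay \cite{KM} counted them by computer for $n\le13$ and constructed examples for every $n\ge10$ with $n\bmod18\notin\{6,12\}$. For the remaining $n\ge24$, they showed that $\WL_1(n)$ is $n-2$ or $n-1$.

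Kiefer and de Mel \cite{KdM} then analysed the last iterations of the algorithm and derived a classification for maximum degree at most $4$. They left open both the classification for larger degrees and the value of $\WL_1(n)$ for the missing orders.

\paragraph*{Our Contribution}
We solve both problems. We construct every long-refinement graph exactly once, and we count the graphs of each order. In particular, $\WL_1(n)=n-1$ for all $n\ge10$. Larger degrees bring new behaviour: there are families whose sizes grow like Fibonacci numbers or powers of two. On the other hand, for $n\ge21$ with $n\equiv3\pmod{18}$, the long-refinement graph is unique up to complementation.

We follow the reverse-engineering approach of \cite{God,KdM}. The decomposition into classes of sizes $2$, $4$ and $6$ at the start of Section~\ref{sec:rev} is due to Kiefer and de Mel, building on \cite{KM}. We prove it again because one further case occurs (Remark~\ref{rem:missing}). The main new step is to reduce everything after this decomposition to four arithmetic rules, which can be followed to the end for arbitrary degrees. The proof uses no computer search. Its counts for $n\le13$ agree with the exhaustive computations in \cite{God,KM}.

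\paragraph*{Further Related Work}
Krebs and Verbitsky \cite{KV} constructed pairs of $n$-vertex graphs that Colour Refinement distinguishes only after $n-O(\sqrt n)$ iterations. For the $2$-dimensional Weisfeiler--Leman algorithm, D\"oring and Neuen \cite{DN} recently proved an upper bound of $5(n-1)$ iterations, matching F\"urer's lower bound \cite{Fur} up to a constant factor.

\section{Overview of Results and Methods}

We run Colour Refinement backwards, merging two classes in each step. Every merge determines the next one (Section~\ref{sec:cr}). With finitely many exceptions, the first merges arrange the graph into a \emph{head} with at most $14$ vertices, a \emph{tail}, and some singletons (Section~\ref{sec:rev}). The tail is a path of blocks with six vertices each, possibly ending in a block with three. Afterwards, one or two growing classes must absorb the tail block by block. We determine all ways in which this can happen (Section~\ref{sec:all}).

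The graphs obtained when only one non-singleton class is left are called \emph{seeds}. A seed of type $(a,b;p,q)$ has $a$ vertices of degree $p$ and $b$ vertices of degree $q$. The construction fixes all of its edges. Tables~\ref{tab:one}, \ref{tab:two} and~\ref{tab:spor} list the seeds by origin and type.

If a graph has exactly two degrees and they differ by $1$, its \emph{extension} is obtained by adding a vertex adjacent to precisely the vertices of smaller degree. This operation comes from \cite{KM}.

\begin{theorem}\label{thm:main}
A graph with at least two vertices is a long-refinement graph if and only if it is not regular and it or its complement arises from a seed in Table~\ref{tab:one}, \ref{tab:two} or~\ref{tab:spor} by at most two extensions. Up to isomorphism, each long-refinement graph arises exactly once.
\end{theorem}

Let $L(n)$ be the number of long-refinement graphs of order $n$ up to isomorphism. Let $\Fib$ be the Fibonacci sequence, with $\Fib(-1)=1$ and $\Fib(0)=0$.

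\begin{theorem}\label{thm:count}
We have $L(n)=0$ for $2\le n\le9$. Table~\ref{tab:count} gives $L(n)$ for $10\le n\le31$. For $n\ge32$, we have $L(n)=2\bigl(L_1(n)+L_2(n)\bigr)$, where, with $k=\lfloor n/18\rfloor$,
\[
\begin{array}{c|cccccc}
n\bmod6&0&1&2&3&4&5\\\hline
L_1(n)&2&12+4\Fib\bigl(\frac{n-25}{6}\bigr)&6&1&4+2\Fib\bigl(\frac{n-16}{6}\bigr)&8
\end{array}
\]
\[
\begin{array}{c|ccccccc}
n\bmod18&0&1&4,6,9&10,15&12&16&\text{other}\\\hline
L_2(n)&2^{k+1}+4&2&2^k&2^{k+1}+2&2^{k+2}&2^{k+2}+3&0
\end{array}
\]
\end{theorem}

\begin{corollary}\label{cor:wl}
$\WL_1(n)=n-1$ holds if and only if $n=1$ or $n\ge10$.
\end{corollary}

The missing orders have simple witnesses. One family from \cite{KM} has order $6k+11$, with three pairwise non-adjacent vertices of degree $2$ and all other vertices of degree $3$. Turning the three vertices into a triangle and taking the extension gives a long-refinement graph of order $6k+12$. In Table~\ref{tab:one}, these graphs come from the nodes $[6k+8,3,1]$.

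\section{Preliminaries}

Graphs are finite and simple, $\overline G$ is the complement of $G$, and $[i,j]=\{i,\dots,j\}$. We identify a singleton with its vertex.

For non-empty $X,Y\subseteq V=V(G)$, let $\deg_Y(X)$ be the average of $|N(v)\cap Y|$ over $v\in X$. If all these numbers are equal, $X$ is \emph{balanced} with respect to $Y$. We put $\lambda(X)=\deg_X(X)$ and call $X$ \emph{regular} if $G[X]$ is regular.

For disjoint $X$ and $Y$, we write $X\sim Y$ if all edges between them are present, and $X\perp Y$ if none is. Otherwise, they are \emph{linked}. They are \emph{matched} if the edges between them form a perfect matching, and \emph{co-matched} if the non-edges do. The letters $\xi,\xi',\dots$ always range over $\{0,1\}$ and record whether two unlinked sets satisfy $\perp$ (value $0$) or $\sim$ (value $1$).

\section{Colour Refinement}\label{sec:cr}

Colour Refinement starts with the partition $\pi^0=\{V\}$. Two vertices share a class of $\pi^{i+1}$ if they share a class of $\pi^i$ and have equally many neighbours in each class of $\pi^i$. Thus $G$ is a long-refinement graph if and only if $|\pi^i|=i+1$ for all $i\in[0,n-1]$.

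\begin{definition}
A \emph{step} $(A,B)$ replaces two classes $A,B$ of a partition by their union. Its \emph{discrepancy} on a class $D$ of the new partition, possibly $D=A\cup B$, is
\[\delta(D)=\deg_D(A)-\deg_D(B).\]
A \emph{run} is a sequence of steps, starting from the partition into singletons, in which every step but the last satisfies the following: $\delta$ is non-zero on exactly two classes, its values on them are opposite, and the next step merges them. These two classes are \emph{partners}. A run is \emph{complete} if its last step produces $\{V\}$ and has $\delta(V)\ne0$.
\end{definition}

The ``only if'' part of the next lemma is contained in \cite[Section 4]{KdM}.

\begin{lemma}\label{lem:run}
In a run, every class present before a step is balanced with respect to every class present after it. A graph of order $n\ge2$ is a long-refinement graph if and only if it has a complete run. The partitions of that run are then $\pi^{n-1},\dots,\pi^0$.
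\end{lemma}

\begin{proof}
The first claim is trivial for the first step. Suppose it holds for a step $(A,B)$. Once the two partners are merged, $A$ and $B$ have equal degrees into every class. So $A\cup B$ is balanced with respect to the new partition, and all other classes stay balanced.

Consequently, applying one iteration to the partition after a step $(A,B)$ of a complete run splits $A\cup B$ into $A$ and $B$ and changes nothing else. Hence a complete run is the reversed sequence of the $\pi^i$.

Conversely, let $G$ be a long-refinement graph, and let $A\cup B\in\pi^i$ split into $A,B\in\pi^{i+1}$. Then $\delta$ is non-zero on some class of $\pi^i$. If $i>0$, then $A\cup B$ is balanced with respect to all classes of $\pi^{i-1}$. So $\delta$ vanishes outside the two classes of $\pi^i\setminus\pi^{i-1}$ and has sum zero on these.
\end{proof}

In a step $(A,B)$, a class $D\ne A\cup B$ is \emph{free} if it is linked to neither $A$ nor $B$. Then $\delta(D)\in\{0,\pm|D|\}$, and if $\delta(D)=0$, then $D$ is not linked to $A\cup B$. By Lemma~\ref{lem:run}, singletons are always free.

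\paragraph*{Generating graphs from runs}
Suppose $X$ and $Y$ are unlinked classes after some step. Switching between $X\sim Y$ and $X\perp Y$ changes no discrepancy of this or any earlier step. We can therefore build a graph and its run together. We keep an unlimited supply of singletons, leave the adjacency between unlinked classes undecided, and branch when a step depends on it. A branch \emph{dies} if it violates the definition of a run, for instance through three non-zero discrepancies, or through two of different absolute values.

By Lemma~\ref{lem:run}, the branches that end in a complete run on the vertices used yield exactly the long-refinement graphs. Different branches yield non-isomorphic graphs, since isomorphisms preserve the partitions $\pi^i$.

Complementation negates all discrepancies, so $G$ and $\overline G$ have the same runs. They are not isomorphic, because the first merged pair is an edge in exactly one of them. We list one graph from each complementary pair and may complement at any point.

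\begin{lemma}\label{lem:free}
Let $X=A\cup B$ and suppose that both partners in the step $(A,B)$ are free. Then they have equal size and can be named $Y,Y'$ so that $Y\sim A$, $Y\perp B$, $Y'\perp A$ and $Y'\sim B$. The step $(Y,Y')$ has $\delta(X)=|A|-|B|$.

If $Y,Y'$ are singletons and $|A|\ne|B|$, then the step after $(Y,Y')$ merges $X$ with a class $Y''\ne Y\cup Y'$ of size $\bigl||A|-|B|\bigr|$, and it has $\delta(Y\cup Y')=0$.
\end{lemma}

\begin{proof}
The first part is immediate. If $Y,Y'$ are singletons, then the step $(Y,Y')$ has $\delta(Y\cup Y')=0$, and all other classes except $X$ are free. So the partner $Y''$ of $X$ has the stated size and is joined to exactly one of $Y,Y'$. Hence $X$ and $Y''$ both have degree $1$ into $Y\cup Y'$.
\end{proof}

\section{Reverse-Engineering Long-Refinement Graphs}\label{sec:rev}

Fix a complete run. Lemmas~\ref{lem:pairs} and~\ref{lem:tail} adapt \cite[Section 5]{KdM} and keep track of all choices.

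\begin{lemma}\label{lem:pairs}
The run first forms pairs $P_m,\dots,P_1$ in this order. It then forms $F_h=P_{f-h}\cup P_{f'+h}$ for $h=0,\dots,\ell$, where $f\ge3$, $f'\in\{f+1,f+2\}$ and $f'+\ell=m$.

Consecutive pairs are matched. The two vertices of $P_1$ have neighbourhoods $P_f$ and $P_{f'}$ in $F_0$. No other two pairs are linked. For $h<\ell$, the class $F_h$ is regular, and it is matched or co-matched with $F_{h+1}$.
\end{lemma}

\begin{proof}
While the steps merge singletons, each new pair is matched with the previous one by Lemma~\ref{lem:free}. In such a step, $\delta$ vanishes on these two pairs, and all other classes are free. So the run continues with two singletons or with two older pairs $P_f,P_{f'}$, where $3\le f<f'$. The latter happens eventually, and Lemma~\ref{lem:free} gives the edges to $P_1$.

For distinct pairs, $\deg_P(P')$ is $1$ if they are linked and even otherwise. Thus the step $(P_f,P_{f'})$ has odd discrepancy on $P_{f-1}$. If $f'>f+2$, it also has odd discrepancy on $P_{f+1}$ and $P_{f'-1}$, which is impossible.

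Consider the step $(P_{f-h},P_{f'+h})$. If $f-h\ge2$ and $f'+h<m$, then $\delta(P_{f-h-1})=1-2\xi$ and $\delta(P_{f'+h+1})=2\xi'-1$. Hence $\xi=\xi'$, the class $F_h$ is regular, and the next step forms $F_{h+1}$ as claimed. Let $\ell$ be the first $h$ for which one of the two inequalities fails. If $f-\ell=1$, then $\ell\ge2$ and $\delta(F_0)=\pm2$, so $P_{f'+\ell+1}$ cannot exist. Thus $f'+\ell=m$ in any case.
\end{proof}

We write $M=P_{f+1}$ if $f'=f+2$. Otherwise, $M$ does not exist. The graph on a regular $F_h$ is determined by $\lambda(F_h)$. This value is arbitrary in $[0,3]$, except that $\lambda(F_0)\in\{1,2\}$ if $M$ does not exist.

\begin{definition}
A \emph{tail} attached to a set $A$ of size $6$ is a possibly empty sequence of regular classes, called \emph{blocks}. We regard $A$ as the predecessor of the first block. A block is linked only to its predecessor and its successor, and it has one of two forms.
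\begin{itemize}
\item A \emph{sextuple} has size $6$ and is matched or co-matched with its predecessor. It has $\lambda\in\{0,1,4,5\}$, and $\lambda\in\{1,4\}$ if it is the last block.
\item A \emph{triple} has size $3$, is the last block, and has $\lambda\in\{0,2\}$. The edges or the non-edges between it and its predecessor form three disjoint stars with two leaves each, centred in the triple.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tail}
Suppose $f-\ell\ge2$. Then the run reaches a step $(P,F)$ that forms a class $H$ of size $6$ with a tail attached. Either $(P,F)=(P_r,F_0)$ with $r\ge1$, or $(P,F)=(P_1,F_1)$, in which case we put $r=0$. The other non-singleton classes are $P_1,\dots,P_{r-1}$, the class $F_0$ if $r=0$, and $M$ if it exists.

The possible values of $(\alpha,\beta)=(\deg_H(P),\deg_H(F))$ are the following and their images under $(\alpha,\beta)\mapsto(5-\alpha,5-\beta)$.
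\[
\begin{array}{l|cc}
&\text{non-empty tail}&\text{empty tail}\\\hline
r=0,\text{ or }r\ge2\text{ with }M&\{0,1\}\times[0,3]&\{1,2\}\times\{1,3\}\\
r\ge2\text{ without }M&\{0,1\}\times\{1,2\}&\{1,2\}\times\{2\}\\
r=1\text{ with }M&\{2,3\}\times[1,4]&\text{none}\\
r=1\text{ without }M&\{2,3\}\times\{2,3\}&\text{none}
\end{array}
\]
Each such value, combined with each choice of sizes, degrees and link types for the blocks, comes from exactly one branch.
\end{lemma}

\begin{proof}
Let $c=f-\ell$. The step $(P_c,P_m)$ has $\delta(P_{c-1})=\pm1$. We describe the case $P_{c-1}\perp P_m$, in which the value is $1$; the other case is complementary. The partner is $F_\ell$ or a singleton, since all other discrepancies are even.

If the partner is $F_\ell$, then $\lambda(P_c)=0$ and $\lambda(P_m)=1$. Put $c'=c-1$.

If it is a singleton $s$, then $F_\ell$ is regular, $s\sim P_m$ and $s\perp P_c$. The step $(P_{c-1},s)$ has $\delta(F_\ell)=-1$. For $c=2$, it would also have $\delta(F_0)=\pm2$. So $c\ge3$ and $\delta(P_{c-2})$ is odd, hence equal to $1$. Therefore $s\perp P_{c-2}$, and $P_{c-1}\cup s$ is a triple attached to $P_{c-2}\cup F_\ell$. Put $c'=c-2$.

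In both cases, the next step forms $K_0$, where $K_i=P_{c'-i}\cup F_{\ell-i}$. If $c'-i\ge2$ and $\ell-i\ge1$, the step forming $K_i$ has
\[\delta(P_{c'-i-1})=1-2\xi,\qquad\delta(F_{\ell-i-1})=4\xi'-(1+2\xi''),\]
where $\xi''=1$ indicates a co-matching. This forces $\xi=\xi'=\xi''$. So $K_i$ is regular, $K_{i+1}$ is formed next, and the two are matched or co-matched.

Let $H$ be the first $K_i$ for which one of the inequalities fails. If $H=P_1\cup F_j$ with $j\ge2$, then $\delta(F_0)=\pm2$ and $\delta(F_{j-1})$ is odd, which is impossible. So $H$ has the stated form. The tail consists of the earlier $K_i$ in reverse order, followed by the triple if there is one. It is non-empty for $r=1$, since $f\ge3$.

It remains to find the degrees of the two parts $P,F$ of $K_i$ into $K_i$. If $i=0$ and there is no triple, they are $1+\lambda(P)$ and $1+\deg_{P_m}(P_c)$, up to complementation. For $K_i=P_1\cup F_0$, they are $2+\lambda(P)$ and $1+\lambda(F)$. Otherwise, they are $\lambda(P)+4\xi$ and $\lambda(F)+2\xi$. This gives the table and, by equating the two degrees, the values of $\lambda$ for sextuples. In each case, the degrees determine all choices.
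\end{proof}

\begin{definition}
A \emph{configuration} is a step $(A,B)$ after which the classes are $X=A\cup B$, the blocks of a tail attached to $A$, singletons, and at most one further class $Z$, which is regular. If the tail is empty, $A$ may have any size. We denote it by
\[(a,b;p,q)\qquad\text{or}\qquad(a,b;p,q\mid z;p',q';d).\]
Here $a,b,z$ are the sizes of $A,B,Z$, the degrees of $A,B$ into $X$ are $p,q$, their degrees into $Z$ are $p',q'$, and $d=\lambda(Z)$. We put
\[u=\deg_X(Z)=\frac{ap'+bq'}{z},\qquad\Delta=(\delta(X),\delta(Z))=(p-q,\;p'-q').\]
At the first configuration with an empty tail and without $Z$, we call $G[X]$ the \emph{seed}.
\end{definition}

From now on, we use the word configuration only for the steps reached in the next two lemmas and for later steps.

\begin{table}[ht]
\centering\small
$\begin{array}{c|cc|cc|ccc|ccccc}
&r&M&B&b&p\ (\text{tail})&p\ (\text{no tail})&q&Z&z&p'&q'&d\\\hline
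\hd1&0&\text{no}&F_0&4&2,3,6&4,5&3,4\\
\hd2&0&\text{no}&F_0\cup s&5&2,3,6,7&3,6&4\\
\hd3&3&\text{no}&P_1\cup P_2&4&2,5&3,4&3\\
\hd4&1&\text{no}&s&1&3&-&4\\
\hd5&1&\text{yes}&M&2&2,3&-&2,3\\\hline
\hd6&0&\text{yes}&F_0&4&2,3,6&4,5&2,3,4,5&M&2&0,2&1&0,1\\
\hd7&4&\text{no}&P_1\cup P_3&4&2,5&3,4&2,4&P_2&2&0,2&1&0,1\\
\hd8&1&\text{yes}&U'&4&3,4&-&3&Q&2&0,2&1&0,1\\
\hd9&2&\text{no}&s&1&1,2&2&2&P_1&2&1&0,2&0,1\\
\hd{10}&2&\text{yes}&M&2&1,4,5&2,3&2,3&P_1&2&1&0,2&0,1\\
\hd{11}&2&\text{no}&P_1&2&2&3&3,4&Q&2&1&1&0,1\\
\hd{12}&2&\text{yes}&P_1&2&1,2,5,6&2,5&3,4&U'&4&1&1&1,2\\
\hd{13}&2&\text{yes}&P_1&2&1,2,5,6&2,5&3,4&U'&4&1&1&0,3
\end{array}$
\caption{The heads. In all of them, $A=H$ and $a=6$. Commas separate alternatives. Head \hd{13} has one more class, a pair $Q$ that is linked only to $Z$, with $\deg_Q(Z)=1$ and $\lambda(Q)\in\{0,1\}$.}\label{tab:heads}
\end{table}

\begin{lemma}\label{lem:heads}
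If $f-\ell\ge2$, then up to complementation the run reaches one of the heads in Table~\ref{tab:heads}. For a given tail, each combination of alternatives comes from exactly one branch.
\end{lemma}

\begin{proof}
We continue from the step $(P,F)$. Its discrepancy on the first block is $0$.

\emph{Case $r=0$.} Complement so that $F_0$ and $F_1$ are matched. Then $\delta(F_0)=1$, and the partner is $H$ or a singleton. If it is $H$, then $\beta=\alpha+1$, and we obtain \hd1 and \hd6 with $p=\alpha+2$ and $q=\lambda(F_0)+2$.

If it is a singleton $s$, then $\alpha=\beta$, $s\sim F_1$ and $s\perp P_1$. The step $(F_0,s)$ has $\delta(H)=-2$. So $M$, whose discrepancy would be odd, does not exist. Hence $\delta(F_0\cup s)=\lambda(F_0)-3\xi$ is non-zero and must be $2$. This gives \hd2 with $p=\alpha+2$.

\emph{Case $r\ge3$.} The discrepancy is odd on $P_1$ and $P_{r-1}$, and on $M$ if it exists. So $M$ does not exist, $\alpha=\beta$, and after complementing, $P_r\perp P_1$ and $F_0\perp P_{r-1}$. The step $(P_1,P_{r-1})$ has $\delta(H)=1$. For $r\ge5$, it also has odd discrepancy on $P_2$ and $P_{r-2}$. So $r\le4$, and the partner of $H$ is $R=P_1\cup P_{r-1}$ or a singleton.

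If it is $R$, then $\lambda(P_1)=0$ and $\lambda(P_{r-1})=1$. We obtain \hd3 and \hd7 with $p=\alpha+1$ and $q=2+\deg_{P_1}(P_{r-1})$. If it is a singleton $s$, the step $(H,s)$ has $\delta(R)=-1$ and $\delta(H\cup s)=\alpha-5\xi\ne0$. The first block would give a third non-zero value, so the tail is empty. But then $\alpha\in\{2,3\}$, and the branch dies.

\emph{Case $r\in\{1,2\}$ without $M$.} We have $|\alpha-\beta|\le2$, and $\delta(P_1)=0$ if $r=2$. The free classes have size $1$, $3$ or $6$, so $|\alpha-\beta|\le1$. If $\alpha\ne\beta$, the partner of $H$ is a singleton $s$ joined to the part of smaller degree. Complement so that $(\alpha,\beta)=(3,2)$ if $r=1$, and $\alpha\le2$ if $r=2$. This gives \hd4 and \hd9.

If $\alpha=\beta$, Lemma~\ref{lem:free} applies, and the step $(Y,Y')$ has $\delta(H)=-2$. If $Y,Y'$ were blocks, the predecessor of the earlier one would have odd discrepancy. So they are singletons and form a pair $Q$, and $H$ is next merged with another pair. That pair is $P_1$ and $r=2$. With $\alpha\le2$, this gives \hd{11}, where $p=\alpha+1$ and $q=3+\lambda(P_1)$.

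\emph{Case $r\in\{1,2\}$ with $M$.} Complement so that $M\perp P_r$. Then $\delta(M)=-1$. If the partner is $H$, then $\alpha=\beta+1$, and we obtain \hd5 and \hd{10} with $p=\alpha$ and $q=2+\lambda(M)$.

Otherwise, $\alpha=\beta$ and the partner is a singleton $s$ with $s\sim P_r$ and $s\perp F_0$. Let $U=M\cup s$. The step $(M,s)$ has $\delta(H)=0$ and $\delta(U)=\lambda(M)-\xi$, and all other classes are free. There are three possibilities.

(i) $\delta(U)=\pm1$. The partner is a singleton $s'$, and $U'=U\cup s'$ is regular of degree $1$ or $2$. The step $(U,s')$ has $\delta(H)\in\{2,-4\}$. The partner of $H$ is free, so it is $P_1$, with $r=2$ and $s'\perp H$. This gives \hd{12}, where $p=\alpha+1$ and $q=3+\lambda(P_1)$.

(ii) $\delta(U)=0$ and the partners $Y,Y'$ are blocks. Let $K$ be the predecessor of the earlier one. The step $(Y,Y')$ has $\delta(U)=1$ and odd $\delta(K)$, so $\delta(K)=-1$. Thus $K$ has degree $1$ or $11$ into $Y\cup Y'$, while $U$ has degree $6$. So the step $(U,K)$ has $\delta(Y\cup Y')=\pm5$. If $K\ne H$, it also has $0<|\delta(H)|\le4$. If $K=H$, then $|\delta(U\cup H)|=|\lambda(U)+1-\alpha|\le4$, we have $|\delta(P_1)|=1$ if $r=2$, and no free class has size $5$. The branch dies.

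(iii) $\delta(U)=0$ and the partners are singletons, forming a pair $Q$. By Lemma~\ref{lem:free}, $U$ is next merged with a singleton $s'$ into a class $U'$. This step has $\delta(Q)=0$, $\delta(H)\in\{2,-4\}$ and $\delta(U')=\lambda(U)-2\xi$, where $\lambda(U)\in\{0,2\}$. Hence $s'\perp H$, and the partner of $H$ is $P_1$ or $U'$.

The first option gives \hd{13}. In the second, $\lambda(U)=0$ and $s'\sim U$. The step $(H,U')$ then has $\delta(H\cup U')=\alpha-2$ and odd $\delta(Q)$. For $r=2$, we have $\alpha\ne2$ and odd $\delta(P_1)$, so the branch dies. For $r=1$, we obtain \hd8 with $p=\alpha+1$.
\end{proof}

\begin{lemma}\label{lem:exc}
If $f-\ell=1$, then $\ell\in\{2,3\}$. Up to complementation, the run reaches a configuration with empty tail whose first four entries are
\[(6,8;p,\lambda+\kappa+1)\ \text{ with }p\in\{4,5\},\ \lambda\in[1,3],\qquad\text{or}\qquad(7,8;4,\lambda+\kappa+2)\ \text{ with }\lambda\in[0,3].\]
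For $\ell=2$, we have $\kappa\in\{1,3\}$ and there is no $Z$. For $\ell=3$, we have $\kappa\in\{0,4\}$, $z=4$, $p'\in\{0,4\}$, $q'\in\{1,3\}$ and $d\in[0,3]$. Each combination comes from exactly one branch.
\end{lemma}

\begin{proof}
Complement so that $P_m\perp F_0$. The step $(P_1,P_m)$ has $\delta(F_0)=2$, and the only possible partner is $M$. So $M\sim P_m$ and $M\perp P_1$. Let $W=F_0\cup M$. The step $(F_0,M)$ has $\delta(F_\ell)=-1$ and odd $\delta(F_1)$. Hence $F_0$ and $F_1$ are matched, $M\perp F_1$, and $W$ is regular with $\lambda(W)=2+\lambda(M)$.

The step $(F_1,F_\ell)$ has $\delta(W)=-1$. For $\ell\ge4$, it also has odd discrepancy on $F_2$ and $F_{\ell-1}$, so $\ell\le3$. Put $R=F_1\cup F_\ell$, $\lambda=\lambda(F_1)$ and $\kappa=\deg_{F_\ell}(F_1)$. For $\ell=3$, put $Z=F_2$; its discrepancy is even and hence $0$.

If the partner of $W$ is $R$, then $\lambda(F_\ell)=\lambda-1$, and $(W,R)$ is a configuration of the first kind. Otherwise, $\lambda(F_\ell)=\lambda$ and the partner is a singleton $s\sim F_1$. The step $(W,s)$ has $\delta(R)=-2$ and $\delta(W\cup s)=\lambda(W)-5\xi\ne0$. So $\lambda(W)=2$ and $\xi=0$, and $(W\cup s,R)$ is a configuration of the second kind.
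\end{proof}

\section{Long-Refinement Graphs with Arbitrary Degrees}\label{sec:all}

The rest of the run depends only on the numerical data of a configuration. In the next lemma, everything concerning $Z$ is omitted if there is no $Z$.

\begin{lemma}\label{lem:moves}
Consider a configuration that is not the last step. One possibility is:
\begin{itemize}
\item[\textup{(M)}] The tail is empty, $p-q=q'-p'\ne0$, and the next configuration is $(a+b,z;p+p',u+d)$.
\end{itemize}
Otherwise, one partner $Y$ is the first block or, if the tail is empty, a singleton. After complementing (for a block) or exchanging $A$ and $B$ (for a singleton), we have $Y\perp B$. Then $\eta=\delta(Y)$ is $1$ or $5$ for a sextuple, $1$ or $2$ for a triple, and $1$ for a singleton. With $y=|Y|$, $\lambda=\lambda(Y)$ and $e=a\eta/y$, one of the following holds.
\begin{itemize}
\item[\textup{(X)}] $\Delta=(-\eta,0)$, and the next configuration is $(y,a+b;\lambda+e,q\mid z;\xi z,q';d)$.
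\item[\textup{(Z)}] $\Delta=(0,-\eta)$, and the next configuration is $(y,z;\lambda+\xi z,d+\xi y\mid a+b;e,u;p)$.
\item[\textup{(S)}] $\Delta=(0,0)$, $\eta=1$, and the next step is $(Y,s)$ for a singleton $s$ with $s\sim B$ and $s\perp A$. It has $\delta(X)=e-b$ and $\delta(Y\cup s)=\lambda-\xi(y-1)$. If $Y$ is a sextuple, then $b\le6$ and $b\ne4$.
\end{itemize}
\end{lemma}

\begin{proof}
The first block is linked to $A$ but not to $B$, so it is a partner, with the stated values of $\eta$. Later blocks are free and have size $3$ or $6$, so none of them is the other partner. This leaves $X$, $Z$ and the singletons. If the tail is empty and no partner is a singleton, the partners are $X$ and $Z$. The formulas follow by adding degrees, since $e=\deg_X(Y)$.

In (S) with a sextuple, the next block has $|\delta|\in\{1,2,5\}$. If there is none, then $\lambda\in\{1,4\}$ and $|\delta(Y\cup s)|\in\{1,4\}$. Hence $|\delta(X)|=b-1$ lies in $\{0,1,2,4,5\}$.
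\end{proof}

We write (X$_1$) and (Z$_1$) for the moves with a singleton. Let $w$ be the size of whichever of $A,B$ has the smaller degree into $X$ or $Z$, respectively. The new value of $\Delta$ is
\begin{equation}\label{eq:single}
\bigl(w-\max\{p,q\},\;\xi z-q'\bigr)\ \text{ after (X$_1$)},\qquad
\bigl(\xi(z-1)-d,\;w-u\bigr)\ \text{ after (Z$_1$)}.
\end{equation}
We use two consequences of the lemma throughout. With a non-empty tail, one entry of $\Delta$ is $0$ and the other has absolute value $0$, $1$, $2$ or $5$. With an empty tail, the entries have sum $0$, or $\Delta\in\{(\pm1,0),(0,\pm1)\}$.

\subsection{One Class Absorbs the Tail}

Consider a configuration without $Z$, with a non-empty tail and with $p\ne q$. We complement so that $p<q$ and call it the \emph{node} $[t,q,\eta]$, where $t=a+b$ and $\eta=q-p$.

\begin{table}[ht]
\centering\small
$\begin{array}{l|l}
\text{head}&\text{start nodes}\\\hline
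\hd1&[10,3,1],\ [10,4,1],\ [10,4,2],\ [10,5,2]\\
\hd2&[11,4,1],\ [11,4,2],\ [11,6,2]\\
\hd3&[10,3,1],\ [10,6,2]\\
\hd4&[7,4,1]\\
\hd5&[8,3,1],\ [8,5,1]
\end{array}$

\medskip
$\begin{array}{l|cccc}
\text{transitions}&\lambda=0&\lambda=1&\lambda=4&\lambda=5\\\hline
{}[t,3,1]&[t+6,3,2]&[t+6,3,1]&[t+6,t+2,2]&-\\
{}[t,4,1]&-&[t+6,4,2]&[t+6,t+1,1]&[t+6,t+1,2]\\
{}[8,5,1]&-&-&-&[14,8,1]\\
{}[t,8,1]&-&-&-&[t+6,8,2]\\
{}[t,11,1]&-&-&-&[t+6,11,5]\\
{}[t,11,5]&-&[t+6,11,5]&[t+6,11,2]&[t+6,11,1]\\
{}[17,12,1]&-&-&-&-
\end{array}$
\caption{The first list of seeds. Each walk from a start node to a node $[t,q,\eta]$ gives the seeds $(6,t;\eta+1,q)$ and $(6,t;\eta+4,q)$ if $\eta\in\{1,5\}$, and the seeds $(3,t;2\eta,q)$ and $(3,t;2\eta+2,q)$ if $\eta\in\{1,2\}$.}\label{tab:one}
\end{table}

\begin{lemma}\label{lem:one}
The heads \hd1--\hd5 with a non-empty tail and $p\ne q$ lead exactly to the seeds in Table~\ref{tab:one}.
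\end{lemma}

\begin{proof}
Only (X) applies to a node, so $\eta\in\{1,2,5\}$. This leaves the listed start nodes. If the next block is the last one, (X) gives the seeds in the caption.

Otherwise, the block is a sextuple, $\eta\in\{1,5\}$, and we obtain $(6,t;\lambda+\eta,q)$. If $\lambda+\eta=q$, only (S) can follow. As $t\ge7$, this is impossible for a sextuple, and for a triple it leaves $\delta(X)=2-t$ without a partner. If $\lambda+\eta<q$, we reach $[t+6,q,q-\lambda-\eta]$. If $\lambda+\eta>q$, we complement and reach $[t+6,t+5-q,\lambda+\eta-q]$. For all reachable nodes, the table shows the results whose last entry is in $\{1,2,5\}$.
\end{proof}

\subsection{Two Classes Absorb the Tail}

Let $C(z,g,d)$ be the configuration $(6,2z;g,g\mid z;0,1;d)$ with a non-empty tail, and put $x=2z+6$.

Head \hd5 with $p=q$ must continue with (S). Regarding the singleton $s$ as $Z$, this is the move (Z) from $C(1,g,0)$. After the complementation in Lemma~\ref{lem:moves}, each $g\in[2,5]$ occurs once.

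In \hd6--\hd8, $\delta(Z)$ is odd, so a non-empty tail forces $p=q$. Complementing so that $p'=0$, we obtain each $C(2,g,d)$ with $g\in\{2,3,6,7\}$ and $d\in\{0,1\}$ twice.

\begin{table}[ht]
\centering\small
$\begin{array}{l|l|l}
\text{seed}&\text{order}&\text{condition}\\\hline
(z+4,x;3,g+1)&3z+10&z\text{ even}\\
(z+6,x;2,g+1)&3z+12&\text{none}\\
(x+7,z+6;6,2+d')&3z+19&z\text{ odd},\ g=5\\
(x+9,z+6;x+4,2+d')&3z+21&z\text{ odd},\ g=x-6\\
(z+7,x+9;3,g+1)&3z+22&z\text{ even},\ g\in\{2,6\}\\
(z+7,x+9;3,g+10)&3z+22&z\text{ even},\ g\in\{x-3,x-7\}\\
(x+12,z+6;6,2+d')&3z+24&z\text{ odd},\ g=5\\
(x+12,z+6;x+6,2+d')&3z+24&z\text{ even},\ g=x-7\\\hline
(x+3,z+6;4,2+d')&3z+15&z\le2,\ g=3\\
(x+9,z+6;4,2+d')&3z+21&z\le2,\ g=3\\
(8,11;8,2g)&19&z=1,\ g\in\{2,5\}\\
(17,7;11,5+d'),\text{ twice}&24&z=1,\ g=4\\
(19,8;12,2+d')&27&z=2,\ g=2\\
(19,8;14,5+d')&27&z=2,\ g=7\\
(22,8;13,8+d')&30&z=2,\ g=6
\end{array}$
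\caption{The second list of seeds. The pair $(z,g)$ ranges over \eqref{eq:mult}, with the multiplicity given there, and $x=2z+6$. Where $d'$ appears, it ranges over $I_{z+6}$.}\label{tab:two}
\end{table}

\begin{lemma}\label{lem:two}
Let $I_z=\{0,z-1\}$ for odd $z$, and $I_z=\{0,1,z-2,z-1\}$ for even $z$. The configurations $C(z,g,d)$ reached from these heads are those with $d\in I_z$ and the following values of $z$ and $g$:
\begin{equation}\label{eq:mult}
\begin{array}{ll}
z=1:&\text{each }g\in[2,5]\text{ once};\\
z=6j+1,\ j\ge1:&\text{each }g\in\{2,x-3\}\text{ once, each }g\in\{5,x-6\}\text{ in }2^j\text{ ways};\\
z=6j+2,\ j\ge0:&\text{each }g\in\{2,x-3\}\text{ twice, each }g\in\{6,x-7\}\text{ in }2^{j+1}\text{ ways}.
\end{array}
\end{equation}
They lead exactly to the seeds in Table~\ref{tab:two}.
\end{lemma}

\begin{proof}
We argue by induction on $z$ and follow $C(z,g,d)$ through the next three blocks.

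\emph{First block.} The move is (Z) with $\eta=1$.

A triple gives $(3,z;\lambda+\xi z,d+3\xi\mid x;2,2;g)$, so $\Delta=(\lambda-d+\xi(z-3),0)$. If $\Delta=(0,0)$, Lemma~\ref{lem:free} requires a class $Y''$ of size $|z-3|$, so $z=2$. Then $X$ is independent or a clique on five vertices. The step $(X,Y'')$ has $\delta(Z)\in\{2,-8\}$ and $\delta(X\cup Y'')\in\{0,\pm4\}$, and it dies.

If $\Delta=(\pm1,0)$, then $z$ is even and $(\xi,d)$ is $(0,1)$ or $(1,z-2)$. After (X$_1$), the second entry of $\Delta$ is $-2$ or $x-2$. The first is $2$, $z-2$, $2-z$ or $-2$ for $(\xi,\lambda)=(0,0)$, $(0,2)$, $(1,0)$ or $(1,2)$, respectively. Only the first option survives, and (M) gives $(z+4,x;3,g+1)$.

A sextuple gives $(6,z;\lambda+\xi z,d+6\xi\mid x;1,2;g)$, so $\Delta=(\lambda-d+\xi(z-6),-1)$. Suppose it is the last block. The first entry is $1$ only for $(\lambda,\xi,d)=(1,0,0)$, and then (M) gives $(z+6,x;2,g+1)$. It is $0$ only for even $z$. Then (Z$_1$) gives $\Delta=(\xi'(x-1)-g,5)$, which dies because $g\ne5$.

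If the sextuple is not the last block, the first entry must be $0$. The new class is then regular of degree $d'=d+6\xi$. As $d$ ranges over $I_z$, every $d'\in I_{z+6}$ arises exactly once.

\emph{Second block.} The move is again (Z) with $\eta=1$.

A triple gives $(3,x;\lambda+\xi x,g+3\xi\mid z+6;2,1;d')$, so $\Delta=(\lambda-g+\xi(x-3),1)$. The first entry is $-1$ only for $(\lambda,\xi,g)=(2,0,3)$, and then (M) gives $(x+3,z+6;4,2+d')$. It is $0$ only for $(2,0,2)$ and $(0,1,x-3)$. Then (Z$_1$) gives $\Delta=(\xi'(z+5)-d',2z+4)$. This forces $z=1$, $d'=6$ and $\xi'=0$, and (M) gives $(8,11;8,2g)$.

A sextuple gives $(6,x;\lambda+\xi x,g+6\xi\mid z+6;1,1;d')$, so $\Delta=(\lambda-g+2z\xi,0)$. Suppose $\Delta=(0,0)$. Then $z\ne2$, and (S) must follow. A sextuple is excluded since $x\ge8$. A triple gives $\delta(X)=-2z-4$, which has no partner since $2z+4\ne z+6$. A singleton requires a class of size $2z$ by Lemma~\ref{lem:free}, and there is none.

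So the first entry is non-zero. Let $\eta$ be its absolute value and $-\sigma$ its sign. From now on, we measure adjacency inside $X$, and inside the class that $X$ grows into, in $G$ if $\sigma=1$ and in $\overline G$ if $\sigma=-1$. This applies to $\lambda$ and $\xi$ as well. Let $h$ be the value of $g$ so measured, that is, $g$ or $x-1-g$, and let $\gamma=h+6\xi$. Then $\eta=\gamma-\lambda-\xi x$. The left half of the following table lists all solutions with $\eta\in\{1,2,5\}$. The right half is explained below.
\[\small
\begin{array}{lcccc|ccc}
h&\lambda&\xi&\eta&\gamma&\lambda'\text{ with }\theta=0&\theta\text{ (last sextuple)}&\theta\text{ (triple)}\\\hline
2&1&0&1&2&1&0,\ 3&0,\ 2\\
2&0&0&2&2&&&2,\ 4\\
3&1&0&2&3&&&1,\ 3\\
5&4&0&1&5&4&-3,\ 0&-3,\ -1\\
5&0&0&5&5&0&1,\ 4&\\
6&5&0&1&6&5&-4,\ -1&-4,\ -2\\
6&4&0&2&6&&&-2,\ 0\\
6&1&0&5&6&1&0,\ 3&\\
7&5&0&2&7&&&-3,\ -1\\
x-5\ (z=1)&0&1&1&x+1&&-7,\ -4&-7,\ -5\\
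x-4\ (z\le2)&1&1&1&x+2&&-x,\ 3-x&-x,\ 2-x\\
x-4\ (z\le2)&0&1&2&x+2&&&2-x,\ 4-x\\
x-3&1&1&2&x+3&&&1-x,\ 3-x
\end{array}
\]
If the second block is the last one, then $\eta=1$ and $\lambda\in\{1,4\}$. So $\gamma\in\{2,5\}$, or $\gamma=x+2$ and $z\le2$. The move (X$_1$) gives $\Delta=(\sigma(6-\gamma),\xi'(z+6)-1)$. Only $\gamma=5$, $\sigma=1$, $\xi'=0$ survives, and (M) gives $(x+7,z+6;6,2+d')$.

\emph{Third block.} The move is (X), applied in $\overline G$ if $\sigma=-1$. Let the block have size $y$ and degree $\lambda'$, and put $\theta=\lambda'+6\eta/y-\gamma$. Back in $G$, the new configuration has
\[\Delta=(\sigma\theta,\ \xi'(z+6)-1),\qquad q=\gamma^*\coloneqq\begin{cases}\gamma&\text{if }\sigma=1,\\x+y+5-\gamma&\text{if }\sigma=-1.\end{cases}\]
The right half of the table gives the sextuples with $\theta=0$, and the values of $\theta$ for a last sextuple ($\lambda'=1,4$) and for a triple ($\lambda'=0,2$).

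If the tail continues, then $\theta=0$, and $\xi'=0$ because $z+5>5$. We reach $C(z+6,\gamma^*,d')$ in one way if $h=2$ and in two ways if $h\in\{5,6\}$. This proves \eqref{eq:mult} for $z+6$.

Now let the tail end. The move (M) applies if $\sigma\theta=1$ and $\xi'=0$, or if $\sigma\theta=-z-5$ and $\xi'=1$. The first option occurs for the five entries $\theta=\pm1$. The second occurs, with $\sigma=1$, for $\theta=2-x$ if $z=1$ and for $\theta=3-x$ if $z=2$. The seed is
\[(x+y+6,\ z+6;\ \gamma^*+1,\ 2+\xi'y+d').\]

It remains to treat $\theta=0$ and $\xi'=0$. Here (Z$_1$) gives $\Delta=(\xi''(z+5)-d',y-2)$. The first entry is never $-4$, so $y=3$ and $\gamma\in\{2,6\}$. It is $-1$ only for $d'=1$ and $\xi''=0$, and then $z$ is even and (M) gives $(z+7,x+9;3,\gamma^*+1)$. If it is $0$, a second (Z$_1$) gives $\Delta=(\xi'''(x+8)-\gamma^*,z+5)$. This requires $\gamma^*=z+5$. But $\gamma^*\in\{2,6,x+2,x+6\}$, and $\gamma^*=6$ occurs only for even $z$, so the branch dies.

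Table~\ref{tab:two} collects the seeds found.
\end{proof}

\subsection{The Remaining Configurations}

\begin{table}[ht]
\centering\small
$\begin{array}{l|l}
\text{origin}&\text{seeds}\\\hline
\hd1&(6,4;\{4,5\},\{3,4\}),\ (4,10;4,\{4,7\})\\
\hd2,\hd3&(6,5;\{3,6\},4),\ (6,4;\{3,4\},3)\\
\hd6,\hd7&(10,2;[3,5],\{2,3\}),\ (10,2;\{5,6\},\{8,9\})\\
\hd9&(8,7;5,\{4,6\}),\ (5,7;4,\{4,6\})\\
\hd{10}&(8,2;3,\{3,4\}),\ (8,2;4,\{5,6\}),\ (3,8;4,[3,6])\\
\hd{11}&(14,2;4,\{10,11\}),\ (11,2;4,\{4,5,7,8\}),\ (3,11;5,\{5,7\})\\
\hd{12}&(9,4;6,\{4,5\}),\ (14,4;6,\{13,14\}),\ (11,4;4,\{3,4\})\text{ twice},\\
&(11,4;6,\{7,8,10,11\}),\ (5,11;3,\{5,7\})\\
\hd{13}&(15,2;6,\{13,14\})\text{ twice}\\
\text{Lemma \ref{lem:exc}},\ \ell=2&(6,8;\{4,5\},[3,5]),\ (6,8;\{4,5\},[5,7]),\ (7,8;4,[3,6]),\ (7,8;4,[5,8])\\
\text{Lemma \ref{lem:exc}},\ \ell=3&(14,4;\{4,5\},[2,5]),\ (14,4;5,[6,9]),\ (14,4;\{8,9\},[8,11]),\\
&(14,4;9,[12,15]),\ (15,4;4,[2,5]),\ (15,4;8,[9,16])
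\end{array}$
\caption{The third list of seeds. Each choice of elements from the sets gives one seed.}\label{tab:spor}
\end{table}

\begin{lemma}\label{lem:spor}
The configurations from Lemma~\ref{lem:exc} and the heads not covered by Lemmas~\ref{lem:one} and~\ref{lem:two} lead exactly to the seeds in Table~\ref{tab:spor}.
\end{lemma}

\begin{proof}
\emph{Lemma~\ref{lem:exc}.} For $\ell=2$, we already have seeds. For $\ell=3$, $\delta(Z)$ is odd. After (Z$_1$), we would have $\Delta=(3\xi-d,\pm(a-2))$, which dies since $a\ge6$. So the move is (M). It applies exactly if $q=p+p'-q'$ is an allowed value, that is, $q\in\{2,3,4,6,7,8\}$ for $a=6$ and $q\in[2,9]$ for $a=7$.

\emph{Heads \hd1--\hd3.} With an empty tail, these are seeds. The only other case is \hd1 with $p=q=3$, where (S) follows. As $b=4$, the block is a triple. We obtain $(3,1;\lambda+\xi,3\xi\mid10;2,4;g)$, where $g\in\{3,6\}$ accounts for the complementation. Hence $\lambda=2$, $\xi=0$, and (M) gives $(4,10;4,g+1)$.

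\emph{Heads \hd6 and \hd7 with an empty tail.} Here $\delta(Z)=\pm1$. The move (Z$_1$) gives $\Delta=(\xi-d,\pm4)$ and dies. The move (M) gives $(10,2;p,2+d)$ if $p'=0$ and $q=p-1$, and $(10,2;p+2,8+d)$ if $p'=2$ and $q=p+1$.

\emph{Head \hd9.} With an empty tail, (Z$_1$) gives $\Delta=(\xi-d,\pm2)$ and dies. Otherwise $p=q$, and after complementing we have $(6,1;g,g\mid2;1,2;d)$ with $g\in\{2,4\}$. The move (Z) gives $\Delta=(\lambda-d-4\xi,-3)$ for a sextuple and $\Delta=(\lambda-d-\xi,-2)$ for a triple. So the tail ends and (M) follows, with $(\lambda,d,\xi)=(4,1,0)$ or $(2,0,0)$. The seeds are $(8,7;5,g+2)$ and $(5,7;4,g+2)$.

\emph{Head \hd{10}.} With a non-empty tail, both entries of $\Delta$ are non-zero. So the tail is empty. For $p\ne q$, the move (M) gives $(8,2;3,3+d)$ and $(8,2;4,5+d)$. For $p=q$, complement so that $q'=0$; then $p=q=g\in[2,5]$. The move (Z$_1$) gives $\Delta=(\xi-d,-1)$. If $\xi-d=1$, then (M) gives $(3,8;4,g+1)$. If $\xi=d$, a second (Z$_1$) gives $\Delta=(7\xi'-g,0)$ and dies.

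\emph{Heads \hd{11} and \hd{12} with an empty tail.} Here $\delta(Z)=0$. In \hd{11}, the case $p=q$ dies by Lemma~\ref{lem:free}, since no class has size $4$. For $(p,q)=(3,4)$, the move (X$_1$) gives $\Delta=(2,\pm1)$ and dies. In \hd{12}, it gives $\Delta=(3,4\xi-1)$ for $(p,q)=(2,3)$ and $\Delta=(-3,4\xi-1)$ for $(p,q)=(5,4)$. Only the latter with $\xi=1$ survives, and (M) gives $(9,4;6,3+d)$.

\emph{Heads \hd{11} and \hd{12} with a non-empty tail.} Complement so that $p<q$. For $z=2$, we have $q'=1$ and $(\eta,q)\in\{(1,3),(2,4)\}$. For $z=4$, we have $q'\in\{1,3\}$ and $(\eta,q)\in\{(1,3),(2,3),(2,4)\}$. The move (X) gives
\[(y,8;\lambda+e,q\mid z;\xi z,q';d),\]
in which $\delta(Z)$ is odd.

For a sextuple, $\delta(X)=\lambda-2\ne0$. So the tail ends, $\lambda=1$, and (M) gives $(14,2;4,10+d)$ and $(14,4;6,12+d)$.

For a triple, $\delta(X)=\lambda+2\eta-q\in[-1,3]$. The value $2$ dies. The odd values lead through (M) to the following seeds.
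\[
\begin{array}{c|ll}
\delta(X)&z=2&z=4\\\hline
-1&(11,2;4,7+d)&(11,4;6,9+d)\\
1&(11,2;4,4+d)&(11,4;4,2+d)\text{ twice}\\
3&&(11,4;6,6+d)
\end{array}
\]
The value $0$ requires $\delta(Z)=\pm1$. After complementing, we then have $(3,8;g,g\mid z;0,1;d)$ with $g\in\{4,6\}$. For $z=2$, the move (Z$_1$) gives $\Delta=(\xi'-d,-1)$. If $\xi'-d=1$, we obtain $(3,11;5,g+1)$. If $\xi'=d$, a second (Z$_1$) gives $\Delta=(10\xi''-g,0)$ and dies. For $z=4$, the move (Z$_1$) gives $\Delta=(3\xi'-d,1)$. So $d=1$, $\xi'=0$, and we obtain $(5,11;3,g+1)$.

\emph{Head \hd{13}.} The pair $Q$ is free until $Z$ is merged. So the run proceeds as for \hd{12}, now with $d\in\{0,3\}$, until one of three things happens.

First, $Q$ may be a partner before $Z$ is. This needs $\Delta=(\pm2,0)$ and an empty tail, so it can only happen at the head. The step $(X,Q)$ then has $\delta(Z)=-1$, while $\delta(X\cup Q)$ is $-2-\lambda(Q)$ or $3-\lambda(Q)$. It dies.

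Second, $Z$ may be merged with a singleton $s$ in the configuration $(3,8;g,g\mid4;0,1;d)$. In that step, $X$ and $Q$ have odd discrepancy, which forces $s\perp Q$. The step $(X,Q)$ has $\delta(Z\cup s)=-1$ and $|\delta(X\cup Q)|=|g-\lambda(Q)-9\xi|\ge3$. It dies.

Third, $X$ and $Z$ may be merged. We obtain $(a,4;p,q\mid2;2\xi,1;\lambda(Q))$, where $(a,4;p,q)$ is one of the results of (M) above, with $a\in\{9,11,14\}$ and $d\in\{0,3\}$. If $p=q$, then (Z$_1$) gives $\Delta=(\xi'-\lambda(Q),\pm(a-2))$ and dies. So $|p-q|=1$, which leaves the two occurrences of $(11,4;4,5)$. Then $\xi=1$, and (M) gives $(15,2;6,13+\lambda(Q))$.
\end{proof}

\section{The Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sections~\ref{sec:rev} and~\ref{sec:all}, every complete run reaches one of the listed seeds, up to complementation. Conversely, each listed seed comes from exactly one branch.

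Consider a configuration $(a,b;p,q)$ with an empty tail. It can be the last step of a complete run exactly if $p\ne q$. By Lemma~\ref{lem:moves}, it can be continued only by (X$_1$), which is the extension, or by (S) if $p=q$.

All seeds and their extensions have $a\ne b$. By Lemma~\ref{lem:free}, the move (S) therefore requires $|a-b|=1$. The only such configuration with $p=q$ is $(7,8;4,4)$. There, the step $(X,Y'')$ has $\delta(X\cup Y'')\in\{4,-10\}$ without a partner. So (S) never occurs.

An extension has degrees $\max\{p,q\}$ and $w$, where $w$ is the number of vertices of smaller degree. These differ by $1$ only for the seeds $(6,4;5,4)$, $(10,2;3,2)$, $(6,8;4,5)$ and $(14,4;5,4)$. Their second extensions have degree sets $\{1,5\}$, $\{1,3\}$, $\{6,14\}$ and $\{1,5\}$, so there is no third extension. The theorem now follows from Lemma~\ref{lem:run} and the discussion after it.
\end{proof}

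\begin{table}[ht]
\centering\small
\begin{tabular}{l|*{11}{r}}
$n$&10&11&12&13&14&15&16&17&18&19&20\\\hline
Table~\ref{tab:one}&1&4&2&11&11&1&11&13&3&19&13\\
Table~\ref{tab:two}&0&0&0&0&0&4&7&2&10&4&0\\
Table~\ref{tab:spor}&7&8&14&7&14&19&12&4&22&17&3\\\hline
$L(n)$&16&24&32&36&50&48&60&38&70&80&32
\end{tabular}

\medskip
\begin{tabular}{l|*{11}{r}}
$n$&21&22&23&24&25&26&27&28&29&30&31\\\hline
Table~\ref{tab:one}&1&8&12&2&12&6&1&6&8&2&16\\
Table~\ref{tab:two}&8&4&0&6&0&0&26&8&0&16&2\\\hline
$L(n)$&18&24&24&16&24&12&54&28&16&36&36
\end{tabular}
\caption{The numbers of non-regular seeds and extensions of order $n$ from each list. Twice their sum is $L(n)$.}\label{tab:count}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:count} and Corollary~\ref{cor:wl}]
Every seed has at least $10$ vertices. Sorting the non-regular seeds and extensions by order gives Table~\ref{tab:count}. Let $n\ge32$. Then Table~\ref{tab:spor} contributes nothing.

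In Table~\ref{tab:one}, each of $[t,3,1]$, $[t,3,2]$ and $[t,t-4,2]$ with $t\ge14$ is reached once if $t\equiv2\pmod6$ and twice if $t\equiv4\pmod6$. One copy of these three nodes gives six seeds of order $t+3$ and two of order $t+6$. It also gives two non-regular extensions of order $t+4$ and one of order $t+7$. This accounts for the constant terms in $L_1$.

The only other relevant nodes have $q=11$ and $t=16+6j$. By induction on $j$, the numbers of walks to $[t,11,1]$, $[t,11,2]$ and $[t,11,5]$ are $\Fib(j-1)$, $\Fib(j-1)$ and $\Fib(j)$. They give $4\Fib(j-1)$ seeds of order $19+6j$ and $2\Fib(j+1)$ seeds of order $22+6j$. None of these is regular or has an extension. This accounts for the rest of $L_1$.

In Table~\ref{tab:two}, only the first eight rows with $z\ge7$ are relevant. Their regular seeds are those with $g=2$ in the first and fifth rows. Their only seeds with an extension are those with $g=2$ in the second row, and these extensions are not regular. Adding the multiplicities from \eqref{eq:mult} gives $L_2$.

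In particular, $L(n)>0$ for all $n\ge10$, and the corollary follows.
\end{proof}

\begin{remark}\label{rem:missing}
The values $16,24,32,36$ for $n=10,\dots,13$ are those found by exhaustive search in \cite{KM}. For maximum degree at most $3$, our lists agree with \cite{KdM}. For maximum degree $4$, they contain graphs that are missing from the arXiv version of \cite{KdM}. We give two examples.

First, the seeds $(3,6k+8;4,3)$ have degrees $\{3,4\}$ and order $6k+11$. The infinite families with these degrees tabulated in \cite{KdM} have orders $1$ or $3$ modulo $6$.

Second, the case $f-\ell=1$ is excluded in \cite[Section 5]{KdM}, but it occurs. Take two paths $v_1\dots v_7$ and $v'_1\dots v'_7$, and let $P_i=\{v_i,v'_i\}$. Add the edges $v_iv'_i$ for $i\in\{2,3,5,6\}$, and add edges so that $v_1\sim P_3$, $v'_1\sim P_5$ and $P_4\sim P_7$. This is the seed $(6,8;4,3)$.
\end{remark}

\section{Conclusion}

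We have determined all long-refinement graphs, and with them the exact value of $\WL_1(n)$ for every $n\ge10$. From order $32$ on, all of these graphs belong to the infinite families of Lemmas~\ref{lem:one} and~\ref{lem:two}.

The corresponding question for distinguishing two graphs remains open. Kiefer and de Mel \cite{KdM} showed that $n-1$ iterations are never needed, while the best lower bound that we know of is $n-O(\sqrt n)$ \cite{KV}. A natural next step is to extend the present analysis to runs in which a bounded number of iterations create more than one class. This might decide whether $n-O(1)$ iterations can be necessary.

\begin{thebibliography}{9}
\bibitem{CFI} J.-Y. Cai, M. F\"urer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4):389--410, 1992.
\bibitem{DN} S. D\"oring and D. Neuen. The classical Weisfeiler-Leman algorithm stabilizes in $O(n)$ rounds. arXiv:2609.17364, 2026.
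\bibitem{Fur} M. F\"urer. Weisfeiler-Lehman refinement requires at least a linear number of iterations. In \emph{ICALP 2001}, LNCS 2076, pages 322--333, 2001.
\bibitem{God} M. G\"odicke. The iteration number of the Weisfeiler-Lehman-algorithm. Master's thesis, RWTH Aachen University, 2015.
\bibitem{KdM} S. Kiefer and T. D. de Mel. A classification of long-refinement graphs for Colour Refinement. arXiv:2510.20802, 2025.
\bibitem{KM} S. Kiefer and B. D. McKay. The iteration number of Colour Refinement. In \emph{ICALP 2020}, LIPIcs 168, pages 73:1--73:19, 2020. arXiv:2005.10182.
\bibitem{KV} A. Krebs and O. Verbitsky. Universal covers, color refinement, and two-variable counting logic: Lower bounds for the depth. In \emph{LICS 2015}, pages 689--700, 2015.
\bibitem{MP} B. D. McKay and A. Piperno. Practical graph isomorphism, II. \emph{Journal of Symbolic Computation}, 60:94--112, 2014.
\end{thebibliography}
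\end{document}
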